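# Universal shaping and spin switching of non-autonomous bright matter wave solitons in spinor Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the states to which a spinor Bose-Einstein condensate can be brought by modulating only its contact interactions and the strength of a harmonic trap. The known exact non-autonomous solitons tie these modulations together through an integrability condition and a Riccati equation. We drop both conditions and prove that the closure of the set of reachable states is fixed by three invariants: a spin subspace, the quadratic conserved charges, and a possible mirror symmetry. The result holds for any number of components and every analytic, exponentially localized initial state. The modulation can be chosen arbitrarily short, or arbitrarily weak. In a spin-1 condensate, two ferromagnetic solitons with unequal amplitudes and non-collinear spins can be converted, with arbitrarily small $L^2$ error, into any state with the same atom number and total spin.

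**Keywords:** spinor Bose-Einstein condensate; coupled Gross-Pitaevskii equations; non-autonomous soliton; spin switching; approximate controllability

## 1. Introduction

An optically trapped condensate keeps its spin degree of freedom, and its scattering lengths can be varied in time. In one dimension, a spin-1 condensate obeys the three-coupled Gross-Pitaevskii (3-GP) equations

$$
\begin{aligned}
i\psi_{\pm1,t}={}&-\psi_{\pm1,xx}+(c_0+c_2)(|\psi_{\pm1}|^2+2|\psi_0|^2)\psi_{\pm1}+(c_0-c_2)|\psi_{\mp1}|^2\psi_{\pm1}\\&+2c_2\psi_0^2\psi_{\mp1}^*+\tfrac12\Omega^2x^2\psi_{\pm1},\\
i\psi_{0,t}={}&-\psi_{0,xx}+(c_0+c_2)(|\psi_{+1}|^2+|\psi_{-1}|^2)\psi_0+2c_0|\psi_0|^2\psi_0\\&+2c_2\psi_{+1}\psi_{-1}\psi_0^*+\tfrac12\Omega^2x^2\psi_0 .
\end{aligned}\tag{1}
$$

Here $c_0(t)$ and $c_2(t)$ are the mean-field and spin-exchange couplings, and $\Omega^2(t)$ is the trap strength, which may have either sign. For constant $c_0=c_2<0$ and no trap, Ieda, Miyakawa and Wadati [1] integrated this system and found its ferromagnetic solitons (FSs) and polar solitons (PSs).

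Kanna, Babu Mareeswaran and Sakkaravarthi [2] carried these solitons over to time-dependent coefficients, using a similarity transformation of the type studied in Ref. [3]. In the normalization of Eq. (1), their method requires

$$
c_0=c_2=-c(t),\qquad \dot y-y^2=2\Omega^2,\qquad y=\dot c/c. \tag{2}
$$

They showed that a kink-like $c(t)$ compresses the solitons and leaves the spin switching in their collisions unchanged. Later work added linear potentials, gain and $N$-soliton solutions [4], and soliton molecules [5], again under constraints of this kind. Under (2), every solution is a dilated and chirped copy of an autonomous one. The modulation therefore cannot change the number of solitons, their type, or their switching law.

Outside such constraints, variational protocols have been designed for scalar soliton compression [6], and modulated interactions have been proposed for exciting trap modes [7]. Rigorous approximate controllability is known for scalar Schrödinger equations driven by non-quadratic external potentials, such as lattices or localized beams [8–11]. Quadratic potentials alone do not control the linear equation [12]. We know of no published description of the states that system (1) can reach.

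We give such a description here, for independent $c_0(t)$, $c_2(t)$ and $\Omega^2(t)$. Three ingredients are borrowed.

- Generating new phases by conjugation with large ones goes back to the saturation method of Agrachev and Sarychev [13]. It was developed for Schrödinger equations in Refs. [8,9].
- The trap is used to produce dilations in Ref. [10].
- Combining quadratic Hamiltonians with one Kerr term is familiar from continuous-variable quantum computation [14].

Our setting has no non-quadratic external potential, so the phases must come from the condensate density itself. In addition, all spin components must be steered together.

Section 2 states the theorem and proves that its conditions are necessary. Section 3 constructs the spin-independent operations. Section 4 treats spin switching and completes the proof. Section 5 applies the theorem to FSs and PSs, and Section 6 is a summary. Three calculations are placed in appendices.

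## 2. Invariants and reachable states

In the Cartesian variables

$$
u=\Big(\frac{\psi_{+1}+\psi_{-1}}{\sqrt2},\ \frac{i(\psi_{+1}-\psi_{-1})}{\sqrt2},\ i\sqrt2\,\psi_0\Big)^T,
$$

Eq. (1) takes the form

$$
iu_t=-u_{xx}+\tfrac12\Omega^2(t)x^2u+\sum_{j=0}^m\kappa_j(t)\,\mathcal N_j(u), \tag{3}
$$

with $m=1$, $\kappa_0=c_0-c_2$, $\kappa_1=c_2$ and

$$
\mathcal N_0(\zeta)=|\zeta|^2\zeta,\qquad \mathcal N_1(\zeta)=2|\zeta|^2\zeta-(\zeta\cdot\zeta)\zeta^*. \tag{4}
$$

The dot denotes the bilinear product. The atom number is $N_T=\int|u|^2dx$ and the total spin is $F_T=-i\int u^*\times u\,dx$.

We treat Eq. (3) for $u\in\mathbb C^n$, with any $n$ and $m$. We assume only that $\mathcal N_0=|\zeta|^2\zeta$ and that $\mathcal N_j=\partial H_j/\partial\zeta^*$, where each $H_j$ is a real quartic form invariant under $\zeta\to e^{i\theta}\zeta$. This covers condensates of any spin with independently tunable scattering lengths.

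A *protocol* is a piecewise constant choice of the real coefficients $\Omega^2,\kappa_0,\dots,\kappa_m$ on a finite time interval. Each protocol defines a continuous, norm-preserving map on $L^2(\mathbb R;\mathbb C^n)$. This is the standard Strichartz theory for a mass-subcritical nonlinearity with a quadratic potential [15], whose proof does not depend on $n$.

We call a nonzero state *analytic* if, for some $\delta>0$, it extends holomorphically to $|\mathrm{Im}\,x|<\delta$ and is $O(e^{-\delta|x|})$ there. The bright soliton solutions of Refs. [1,2] have this property. They are decaying ratios of finite sums of exponentials, with positive denominators dominated by one term at each end.

Three invariants are attached to an initial state $u$.

**Spin subspace.** Let $V$ be the smallest complex subspace of $\mathbb C^n$ that contains all values of $u$ and is mapped into itself by every $\mathcal N_j$.

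**Charges.** Let $\mathcal Q$ be the set of Hermitian operators $A$ on $V$ such that

$$
\mathrm{Im}\,\big(\zeta^\dagger A\,\mathcal N_j(\zeta)\big)=0\qquad\text{for all }\zeta\in V\text{ and all }j. \tag{5}
$$

The corresponding charges are $Q_A(u)=\int u^\dagger Au\,dx$.

**Mirror symmetry.** Put $p=-i\partial_x$. For $z=(X,P)\in\mathbb R^2$ define

$$
(\Pi_zv)(x)=e^{2iP(x-X)}v(2X-x).
$$

This unitary involution reverses $x-X$ and $p-P$. We say that $u$ has the *mirror symmetry* $S$ with centre $z$ if $\Pi_zu=Su$, where $S$ is a unitary involution of $V$ that commutes with every $\mathcal N_j$.

Finally, let $\mathcal C(u)$ be the set of states $v$ with the following property. For every $\varepsilon>0$, the state $u$ is brought within $L^2$ distance $\varepsilon$ of $v$ by some protocol of duration less than $\varepsilon$, and also by some protocol with $|\Omega^2|,|\kappa_j|\le\varepsilon$. This set is closed. Since each protocol is continuous, concatenation gives

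$$
v\in\mathcal C(u)\ \Longrightarrow\ \mathcal C(v)\subset\mathcal C(u). \tag{6}
$$

**Theorem.** *Let $u$ be analytic. A state $v\in L^2$ lies in the closure of the set of states reachable from $u$ if and only if the following three conditions hold.*

*(a) The state $v$ takes its values in $V$.*

*(b) $Q_A(v)=Q_A(u)$ for all $A\in\mathcal Q$.*

*(c) If $u$ has a mirror symmetry $S$ with centre $z$, then $\Pi_{z'}v=Sv$ for some $z'$, and $z'=0$ if $z=0$.*

*Every such $v$ belongs to $\mathcal C(u)$. It suffices to use protocols in which at most one coefficient is nonzero at any time.*

*Proof of necessity.* The linear part of Eq. (3) acts in the same way on all components. Hence (a) follows from uniqueness of solutions, and (b) follows from (5). Both conditions pass to $L^2$ limits.

For (c), let $z(t)$ solve $\dot X=2P$, $\dot P=-\Omega^2X$ with $z(0)=z$. The linear propagator intertwines $\Pi_z$ with $\Pi_{z(t)}$, and both $\Pi_{z(t)}$ and $S$ commute with the $\mathcal N_j$. So $S\Pi_{z(t)}u(t)$ solves Eq. (3) with the same initial value as $u(t)$, and the two coincide. If $z=0$, then $z(t)=0$.

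Since $\Pi_z\to0$ weakly as $|z|\to\infty$, the centres stay bounded along any sequence of mirror symmetric states with a nonzero limit. Thus (c) also passes to limits. ∎

## 3. Spin-independent operations

### 3.1. Elementary pulses

The free flights $U_t=e^{it\partial_x^2}$, $t\in\mathbb R$, and the chirps $e^{ibx^2}$ generate the metaplectic group. This group acts on $(x,p)$ through $SL(2,\mathbb R)$ with kernel $\pm1$. Up to constant phases it contains the dilations and the Fourier transform [16].

Let $\Phi_j^t$ be the flow of $i\dot\zeta=\mathcal N_j(\zeta)$, applied pointwise to wave functions. It preserves $|\zeta|$, so it is continuous on $L^2$. In particular $\Phi_0^tv=e^{-it|v|^2}v$.

**Lemma 1.** *For metaplectic $M$ and $v\in L^2$, one has $Mv\in\mathcal C(v)$. For Schwartz $v$ and real $t$, one has $\Phi_j^tv\in\mathcal C(v)$. Both operations preserve analytic states.*

The proof is in Appendix A. All later operations are limits of products of these two.

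### 3.2. Imprinting an arbitrary phase

Call a real Schwartz function $\varphi$ *available at the density* $\rho$ if $e^{i\theta\varphi}v\in\mathcal C(v)$ for every real $\theta$ and every Schwartz $v$ with $|v|^2=\rho$. By (6), these functions form a vector space. By dominated convergence, a Schwartz function that is a pointwise limit of them is again available.

Let $h[\rho]$ be a real polynomial in $\rho,\rho',\rho'',\dots$ without constant term. Call $h$ *available* if $h[\rho]$ is available at every $\rho$. By Lemma 1, $h[\rho]=\rho$ is available. We write $Dh[\rho]$ for the linearization of $h$, which is a linear differential operator.

**Lemma 2.** *Let $h_1,\dots,h_d$ be available, and put $\Lambda=(h_1[\rho]'',\dots,h_d[\rho]'')$. For every smooth real function $f$ on $\mathbb R^d$, the function*

$$
\Theta_f=2\rho f(\Lambda)+\sum_{l=1}^d Dh_l[\rho]\,\big(\rho^2(\partial_lf)(\Lambda)\big)'' \tag{7}
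$$

*is available at $\rho$.*

*Proof.* Fix a closed ball containing the range of $\Lambda$. First take $f(y)=(1+\lambda\cdot y)^{-1}$, with $\lambda$ so small that $|\lambda\cdot y|\le1/2$ on the ball. Put

$$
h=\sum_l\lambda_lh_l,\qquad \varphi=h[\rho],\qquad J=1+\varphi''.
$$

Apply the following five operations to $v$, in order:

$$
e^{ih[\,|\cdot|^2]/\epsilon},\qquad U_{\epsilon/2},\qquad e^{2i\theta|\cdot|^2},\qquad U_{-\epsilon/2},\qquad e^{-ih[\,|\cdot|^2]/\epsilon}.
$$

Each phase is evaluated on the current state. By (6), the result lies in $\mathcal C(v)$.

Appendix B shows that the state after the first four operations is $e^{i\varphi/\epsilon}v_\epsilon$, where, in every Sobolev norm,

$$
v_\epsilon=e^{2i\theta\rho/J}v+O(\epsilon),\qquad |v_\epsilon|^2=\rho+\epsilon\theta\,(\rho^2/J^2)''+O(\epsilon^2). \tag{8}
$$

The fifth operation leaves the phase $(h[\rho]-h[|v_\epsilon|^2])/\epsilon$, which tends uniformly to $-\theta\,Dh[\rho](\rho^2/J^2)''$. The final state therefore tends to $e^{i\theta\Theta_f}v$. This proves the lemma for these special $f$.

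For large $k$, the linear map $f\mapsto\Theta_f$ is continuous from $C^k$ of the ball to $L^\infty$. Differentiating the special $f$ with respect to $\lambda$ at $\lambda=0$ gives all monomials. Polynomials are dense in $C^k$, so the general case follows. ∎

For polynomial $f$, the function $\Theta_f$ is itself an available differential polynomial, so the lemma can be applied twice. Starting from $h=\rho$ and $f(y)=y^l$, we obtain the available polynomials

$$
h_l[\rho]=2\rho\sigma^l+l\,(\rho^2\sigma^{l-1})'',\qquad \sigma=\rho'',\qquad l=0,\dots,5. \tag{9}
$$

From now on $\Lambda=(h_0'',\dots,h_5'')$.

**Lemma 3.** *Let $\rho$ be the density of an analytic state. If $\rho$ has no centre of symmetry, then $\Lambda$ is injective outside a countable set. If $\rho$ is even about $X$, then so is $\Lambda$, and $\Lambda$ is injective on $x>X$ outside a countable set.*

The proof is in Appendix C.

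**Proposition 1.** *Let $v$ be analytic and let $\varphi$ be real, bounded and continuous. If $|v|^2$ is even about some point, assume that $\varphi$ is even about the same point. Then $e^{i\varphi}v\in\mathcal C(v)$.*

*Proof.* Suppose first that $\rho=|v|^2$ has no centre of symmetry, and fix $\delta>0$. Choose a compact set $K$ with $\int_{\mathbb R\setminus K}\rho\,dx<\delta^2$ that avoids the rationals, the zeros of $\rho$ and the exceptional set of Lemma 3.

Since $K$ contains no rationals, it splits into finitely many disjoint compact sets $K_i$ of arbitrarily small diameter. We may therefore choose these sets, and constants $f_i$, so that $|2\rho f_i-\varphi|<\delta$ on $K_i$.

The compact sets $\Lambda(K_i)$ are disjoint. So there is a smooth $f$ equal to $f_i$ in a neighbourhood of each $\Lambda(K_i)$. The sum in (7) then vanishes on $K$, and $|\Theta_f-\varphi|<\delta$ there. Hence

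$$
\|e^{i\Theta_f}v-e^{i\varphi}v\|\le\delta\|v\|+2\delta .
$$

Lemma 2 and the closedness of $\mathcal C(v)$ give the claim. In the even case, make the same construction on $x>X$ and reflect it. ∎

### 3.3. Reshaping at fixed spin matrix

The *spin matrix* of a state is $G(v)=\int vv^\dagger dx$. Its range is the span $W(v)$ of the values of $v$.

Call $v$ *balanced* about $z$ if $\Pi_zv=Sv$ for some unitary $S$ on $W(v)$. Here $S$ need not commute with the nonlinearities. It is automatically an involution that commutes with $G(v)$. For Schwartz $v$, the centre $z$ consists of the mean position and the mean momentum.

Let $\gamma_v=\sum_k|v_k\rangle\langle v_k|$ be the operator on $L^2(\mathbb R)$ with kernel $v(y)^\dagger v(x)$. Two families of vectors are related by an isometry exactly when their inner products agree. So $v$ is balanced about $z$ if and only if $\gamma_v=\Pi_z\gamma_v\Pi_z$.

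Define

$$
\mathcal K(G)=\{w:\ G(w)=G\},\qquad \mathcal K(G,S)=\{w\in\mathcal K(G):\ \Pi_zw=Sw\}.
$$

**Proposition 2.** *Let $v$ be analytic. If $v$ is unbalanced, then $\mathcal C(v)\supset\mathcal K(G(v))$. If $\Pi_zv=Sv$, then $\mathcal C(v)\supset\mathcal K(G(v),S)$.*

*Proof.* Let $z=(X,P)$ be the mean position and momentum of $v$, and put $\xi=a(x-X)+b(p-P)$. For $(a,b)\ne0$, a metaplectic $M$ conjugates $\xi$ to a translate of $x$. Then $|Mv|^2$ is, up to that translation, the distribution of $\xi$ in the state $v$.

Lemma 1 and Proposition 1 therefore give

$$
e^{i\theta\cos(\xi+\phi)}v\in\mathcal C(v) \tag{10}
$$

in two situations. The phase $\phi$ is arbitrary if the distribution of $\xi$ is asymmetric, and $\phi=0$ is allowed in all cases. The new state is analytic, and its distribution of $\xi$ is unchanged.

**Case (i): $v$ unbalanced.** The odd moments $\langle v,\xi^{2k+1}v\rangle$ are polynomials in $(a,b)$. Suppose that they all vanish identically. The distributions of $\xi$ have exponential tails, so they are then all even. This gives

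$$
\mathrm{tr}(\gamma_ve^{i\xi})=\mathrm{tr}(\gamma_ve^{-i\xi})=\mathrm{tr}(\Pi_z\gamma_v\Pi_ze^{i\xi})\qquad\text{for all }(a,b).
$$

The Weyl operators $e^{i\xi}$ act irreducibly [16], so their span is a strongly dense $*$-algebra of operators on $L^2(\mathbb R)$. It follows that $\gamma_v=\Pi_z\gamma_v\Pi_z$, a contradiction.

Thus the distribution of $\xi$ is asymmetric for a dense set of $(a,b)$. For these values (10) holds with any $\phi$, and the new state is again unbalanced.

Now consider any finite product of operators $e^{i\theta\cos(ax+bp+\phi)}$. Each factor is unitary and strongly continuous in $(a,b)$. Perturbing the factors slightly, one after another, we see that the product maps $v$ into $\mathcal C(v)$. By the Lie product formula, $e^{iB}v\in\mathcal C(v)$ for every self-adjoint $B$ in the span of the Weyl operators.

Kaplansky's density theorem [17] states that every self-adjoint operator in the strong closure of a $*$-algebra is a strong limit of a bounded net of self-adjoint elements of that algebra. The exponentials then converge strongly as well. Every unitary is $e^{iB}$ with $B$ bounded and self-adjoint. Hence $Uv\in\mathcal C(v)$ for every unitary $U$ on $L^2(\mathbb R)$, acting on all components at once.

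If $G(w)=G(v)$, the assignment $v_k\mapsto w_k$ is an isometry between finite-dimensional subspaces. It extends to such a unitary, so $w\in\mathcal C(v)$.

**Case (ii): $v$ balanced.** The operators $e^{i\theta\cos\xi}$ commute with $\Pi_z$ and keep the state balanced about $z$. So any product of them maps $v$ into $\mathcal C(v)$.

The span of the $\cos\xi$ is the image of the Weyl algebra under $B\mapsto(B+\Pi_zB\Pi_z)/2$. It is therefore a strongly dense $*$-subalgebra of the commutant of $\Pi_z$. The argument of Case (i) gives $Uv\in\mathcal C(v)$ for every unitary $U$ that commutes with $\Pi_z$.

For $w\in\mathcal K(G(v),S)$, the isometry $v_k\mapsto w_k$ intertwines $\Pi_z$. Both eigenspaces of $\Pi_z$ are infinite-dimensional, so the isometry extends to such a $U$. ∎

## 4. Spin switching

It remains to change the spin matrix. Proposition 2 lets us concentrate a chosen spinor in a dense piece of the condensate and dilute the rest. A nonlinear pulse then acts appreciably only on the dense piece.

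Suppose that a set $\mathcal K=\mathcal K(G)$ or $\mathcal K(G,S)$ lies in $\mathcal C(u)$, and let $W$ be the range of $G$. In the second case we write all formulas for $z=0$. A general centre is reduced to this one by a translation and a boost. These commute with $\Phi_j^t$ and preserve spin matrices and analytic states. Put $[B]=B$ in the first case and $[B]=(B+SBS)/2$ in the second.

Take $\zeta_1,\dots,\zeta_r\in W$ and $\ell>0$ with $\ell\sum_i[\zeta_i\zeta_i^\dagger]<G$ on $W$. Then $\mathcal K$ contains a compactly supported *test state* $w$ of the following form.

- In the first case, $w=\zeta_i$ on an interval of length $\ell$. In the second, $w=\zeta_i$ on an interval of length $\ell/2$ and $w=S\zeta_i$ on its mirror image.
- The rest of $w$ lies elsewhere and supplies the remaining part of $G$. It can be spread out until its supremum is as small as we wish.
- In the first case, the pieces are placed so that $|w|^2$ has no centre of symmetry.

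Choose analytic $W$-valued states $g_k\to w$, with $\Pi_0g_k=Sg_k$ in the second case. Then

$$
w_k=G^{1/2}G(g_k)^{-1/2}g_k
$$

are analytic states in $\mathcal K$ that converge to $w$. By Lemma 1, the states $\Phi_j^tw_k$ are analytic and lie in $\mathcal C(u)$, and they converge to $\Phi_j^tw$.

In the first case these states are unbalanced for large $k$. Indeed, $\Phi_j^t$ preserves the density, and the densities with a centre of symmetry form a closed subset of $L^1\setminus\{0\}$.

### 4.1. Populating the spin subspace

**Lemma 4.** *The set $\mathcal C(u)$ contains an analytic state $v$ with $W(v)=V$. If $u$ has no mirror symmetry, $v$ can be chosen unbalanced. Otherwise $v$ can be chosen with the same mirror symmetry and centre as $u$.*

*Proof.* Start from $v=u$. We describe a step that replaces an analytic $v\in\mathcal C(u)$ by a new one. Write $W=W(v)$, fix $j$, put $\Phi=\Phi_j^1$, and let $W_1\subset V$ be the span of $\Phi(W)$. For small real $\lambda$,

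$$
\Phi(\lambda\zeta)=\lambda\zeta-i\lambda^3\mathcal N_j(\zeta)+O(\lambda^5). \tag{11}
$$

Hence $W_1$ contains both $W$ and $\mathcal N_j(W)$.

Use Proposition 2 and a test state for which the vectors $\Phi(\zeta_i)$ span $W_1$. For large $k$, the new state $\Phi w_k$ has $W(\Phi w_k)=W_1$. If $v$ was unbalanced, so is the new state.

If $v$ was balanced, with involution $S$, consider the identity

$$
\Phi(\zeta)^\dagger\Phi(\zeta')=\Phi(S\zeta)^\dagger\Phi(S\zeta'),\qquad \zeta,\zeta'\in W. \tag{12}
$$

*Suppose that (12) holds for all pairs.* Then $S_1\Phi(\zeta)=\Phi(S\zeta)$ defines a unitary operator $S_1$ on $W_1$, and the new state is balanced with $S_1$. By (11), $S_1$ extends $S$ and satisfies $S_1\mathcal N_j(\zeta)=\mathcal N_j(S\zeta)$ for $\zeta\in W$.

*Suppose that (12) fails for some pair.* Include that pair among the $\zeta_i$. Then $\Phi w$ is not balanced about $0$, and neither is $\Phi w_k$ for large $k$. No other centre is possible, because $\Phi$ preserves both the mean position and the mean momentum of $w_k$. For the momentum, its rate of change along the flow is $\int\partial_xH_j\,dx=0$. So the new state is unbalanced.

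Repeat this step cyclically in $j$. The dimension of $W$ can increase only finitely often, and balance can be lost only once. Eventually a full cycle changes neither. Then $W$ is invariant under all $\mathcal N_j$, so $W=V$.

If the state is still balanced at this stage, its involution commutes with all $\mathcal N_j$ and extends that of $u$. So $u$ has a mirror symmetry. Conversely, a mirror symmetry of $u$ commutes with every $\Phi$. Then (12) holds at each step, and the symmetry is retained. ∎

### 4.2. Steering the spin matrix

Let $\mathcal E$ be the real space of Hermitian operators on $V$. If $u$ has a mirror symmetry $S$, we restrict $\mathcal E$ to operators that commute with $S$. We write $\mathcal K_G$ for $\mathcal K(G,S)$ in that case, and for $\mathcal K(G)$ otherwise. Put

$$
\begin{aligned}
\mathcal P&=\{G\in\mathcal E:\ G>0,\ \ \mathrm{tr}(AG)=Q_A(u)\ \text{ for all }A\in\mathcal Q\},\\
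\mathcal L&=\{B\in\mathcal E:\ \mathrm{tr}(AB)=0\ \text{ for all }A\in\mathcal Q\}.
\end{aligned}
$$

The set $\mathcal P$ is convex, and differences of its elements lie in $\mathcal L$.

Call $G\in\mathcal P$ *attained* if $\mathcal K_G\subset\mathcal C(u)$. By Lemma 4, Proposition 2 and conservation of the charges, some $G_0\in\mathcal P$ is attained.

**Lemma 5.** *Every $G\in\mathcal P$ is attained.*

*Proof.* Define

$$
\Delta_j(t,\zeta)=\big[\Phi_j^t(\zeta)\,\Phi_j^t(\zeta)^\dagger-\zeta\zeta^\dagger\big].
$$

By (5), this operator lies in $\mathcal L$.

*A single move.* Let $G$ be attained, with $[\zeta\zeta^\dagger]<G$. We claim that $G'=G+\Delta_j(t,\zeta)$ is attained.

Take a test state with $r=1$, $\ell=1$ and $\zeta_1=\zeta$. Since $|\Phi_j^t(\eta)-\eta|=O(|\eta|^3)$, the effect of the pulse on the rest of the test state tends to zero in $L^2$ as that part is spread out. We thus obtain analytic states in $\mathcal C(u)$ whose spin matrices $G_k$ tend to $G'>0$. These states are unbalanced if $u$ has no mirror symmetry, and have the symmetry $S$ otherwise.

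Proposition 2 gives $\mathcal K_{G_k}\subset\mathcal C(u)$. Any $v\in\mathcal K_{G'}$ is the limit of $G_k^{1/2}G'^{-1/2}v\in\mathcal K_{G_k}$. This proves the claim.

*The moves span $\mathcal L$.* For $A\in\mathcal E$,

$$
\mathrm{tr}\big(A\,\partial_t\Delta_j(0,\zeta)\big)=2\,\mathrm{Im}\big(\zeta^\dagger A\,\mathcal N_j(\zeta)\big).
$$

So an element of $\mathcal E$ that is orthogonal to all $\partial_t\Delta_j(0,\zeta)$ belongs to $\mathcal Q$, and is therefore orthogonal to $\mathcal L$. Hence these derivatives span $\mathcal L$.

*Following a segment.* Let $G_1\in\mathcal P$. On the segment from $G_0$ to $G_1$ we have $G\ge\mu I$ for some $\mu>0$. Choose pairs $(j_i,\zeta_i)$ such that the derivatives $\partial_t\Delta_{j_i}(0,\zeta_i)$ form a basis of $\mathcal L$. The derivatives are homogeneous in $\zeta_i$, so we may assume $\sum_i|\zeta_i|^2<\mu$.

By the inverse function theorem, the map

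$$
(t_i)\mapsto\sum_i\Delta_{j_i}(t_i,\zeta_i)
$$

covers a ball about $0$ in $\mathcal L$. Its radius does not depend on $G$. From any attained point $G$ of the segment, the corresponding moves can be made one after another, because $G-\sum_i[\zeta_i\zeta_i^\dagger]>0$. Finitely many such rounds lead from $G_0$ to $G_1$. ∎

*Proof of sufficiency in the theorem.* Let $v$ satisfy (a)–(c). In the mirror symmetric case, assume for the moment that $z'=z$.

Choose $v_0\in\mathcal K_{G_0}$ whose components are orthogonal in $L^2(\mathbb R)$ to all components of $v$. For $0<\tau\le1$, the state $\sqrt{1-\tau}\,v+\sqrt\tau\,v_0$ has the spin matrix

$$
(1-\tau)G(v)+\tau G_0\in\mathcal P,
$$

and it has the required symmetry. By Lemma 5 it lies in $\mathcal C(u)$. Letting $\tau\to0$ gives $v\in\mathcal C(u)$.

If $z\neq0$, a final metaplectic operator moves the centre to any $z'\neq0$. It changes neither $S$ nor the charges. A state with centre $z'=0$ is the limit of its own translates, so it is covered as well. ∎

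## 5. Conversion of ferromagnetic and polar solitons

We now return to the 3-GP system (1), with the nonlinearities (4).

If $\zeta\cdot\zeta$ vanishes identically on $V$, then $V$ is a line $\mathbb Ce$ with $e\cdot e=0$. This is a fully magnetized spinor. Otherwise the vectors with $\zeta\cdot\zeta\ne0$ are dense in $V$, and (4) shows that $V$ is closed under complex conjugation. It is then the complexification of a real line, a real plane or $\mathbb R^3$.

In these last three cases, condition (5) says that the holomorphic function $(\zeta\cdot A\zeta)/(\zeta\cdot\zeta)$ is real, and hence constant. So $A$ is a multiple of the identity plus $i$ times a real antisymmetric matrix. Thus, in all four cases, **condition (b) means exactly that $N_T$ and $F_T$ are conserved.**

Let $n_1,n_2$ be real orthonormal vectors and put $e_\pm=(n_1\pm in_2)/\sqrt2$. Up to a constant phase, an FS and a PS of Refs. [1,2], at rest at the origin, can be written as

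$$
u_{\rm FS}=\frac{k}{\sqrt c}\,\mathrm{sech}(kx)\,e_+,\qquad
u_{\rm PS}=\frac{k}{\sqrt c}\big[\mathrm{sech}\,k(x-d)\,e_++\mathrm{sech}\,k(x+d)\,e_-\big].
$$

The flat-top and double-hump profiles have $d\ne0$. Table 1 lists what the theorem gives for these states and for a pair of FSs.

**Table 1.** Closure of the reachable set, among states with the initial $N_T$ and $F_T$.

| Case | Initial state | $V$ | Reachable states |
|---|---|---|---|
| (i) | FS | $\mathbb Ce_+$ | $f(x)e_+$, with $f$ even |
| (ii) | PS, $d=0$ | $\mathbb Cn_1$ | $f(x)n_1$, with $f$ even |
| (iii) | PS, $d\neq0$ | $\mathbb Ce_+\oplus\mathbb Ce_-$ | $f(x)e_++f(-x)e_-$, with $f$ arbitrary |
| (iv) | Two FSs with unequal amplitudes and non-collinear spins | $\mathbb C^3$ | all states |

**Cases (i) and (ii).** Here $S=I$. The compression found in Ref. [2] is one member of an infinite-dimensional family of transformations, which also includes symmetric fission. On $V$, the nonlinearity $\mathcal N_1$ is a nonzero multiple of $\mathcal N_0$. So these two cases remain valid with $c_0=c_2$, and only the Riccati equation has to be given up.

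**Case (iii).** Here $S$ exchanges $e_+$ and $e_-$. A PS with any $d\ne0$ can be split into two oppositely magnetized FSs that separate at a prescribed speed. This is impossible for $d=0$, where the spin density vanishes identically under every protocol.

This case also shows that the density-density coupling $\mathcal N_0$ cannot be omitted from the theorem. For $u=q_+e_++q_-e_-$,

$$
\mathcal N_1(u)=2|q_+|^2q_+e_++2|q_-|^2q_-e_- .
$$

So when $c_0=c_2$, the two amplitudes decouple, and each keeps a mirror symmetry of its own. A general $f$ is then out of reach.

**Case (iv).** Let $u$ be, at any fixed time, a two-FS solution of Ref. [2] describing a collision. Assume that the amplitudes are unequal and that the incoming spins are neither parallel nor antiparallel.

The autonomous evolution preserves $V$ and any mirror symmetry in both time directions. In the distant past the solution consists of two separated solitons, so $V$ contains both of their spinors. A line contains at most one fully magnetized direction, and a complexified plane contains only two opposite ones. Hence $V=\mathbb C^3$. The two unequal peaks exclude a mirror symmetry. The theorem therefore gives

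$$
\mathcal C(u)=\{v\in L^2(\mathbb R;\mathbb C^3):\ N_T(v)=N_T(u),\ F_T(v)=F_T(u)\}. \tag{13}
$$

Under the constraints (2), the spin precession in this collision follows the autonomous law. By (13), the outcome can instead be any multi-soliton state with the same totals. For example, the pair can be sorted into two FSs magnetized along $\pm F_T$, carrying $(N_T\pm|F_T|)/2$ atoms, with arbitrary positions and velocities.

In all four cases, the protocols alternate between three integrable regimes:

- the linear harmonic oscillator;
- the Manakov system, $c_2=0$;
- the system of Ref. [1], $c_0=c_2$.

## 6. Summary

We have characterized the closure of the reachable set for multicomponent Gross-Pitaevskii equations with independently modulated contact interactions and a modulated harmonic trap. The only obstructions are the invariant spin subspace, the quadratic charges and a mirror symmetry. Every state that respects them can be approached in arbitrarily short time, or with arbitrarily weak modulations. For the 3-GP system, this replaces the compression and fixed spin switching of Ref. [2] by the transformations in Table 1.

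The conversions are approximate in $L^2$, whereas the solutions of Ref. [2] are exact. The couplings must be allowed to vanish and to change sign, and the proof gives no useful bound on the number of pulses. Two questions remain open here: the case of non-analytic initial states, and the reachable set when $c_0=c_2$ and $\dim V>1$.

## Appendix A: Elementary pulses

**Metaplectic operators in short time.** A trap pulse with $\Omega^2/2=-b/\tau$ and duration $\tau$ acts as $e^{-i\tau p^2+ibx^2}$. This tends strongly to $e^{ibx^2}$ as $\tau\to0$, because the generators converge on the common core of Schwartz functions.

A flight of duration $\tau>0$ between two chirps realizes every matrix of $SL(2,\mathbb R)$ whose upper right entry is $2\tau$. Direct multiplication shows that every matrix in $SL(2,\mathbb R)$ is a product of at most three such matrices. The remaining sign $-1$ is produced by the trap $\Omega^2/2=\omega^2$ acting for the time $\pi/\omega$. Taking $\tau$ small and $\omega$ large gives arbitrarily short protocols.

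**Metaplectic operators with weak traps.** Fix a small $\omega$. After a rescaling of $(x,p)$, the trap $\Omega^2/2=\omega^2$ generates all rotations, together with the sign $-1$. The larger singular value of a flight $U_t$, $t\ge0$, takes every value in $[1,\infty)$. By the singular value decomposition, every metaplectic operator is exactly a rotation, followed by a flight, followed by a rotation.

**Nonlinear pulses.** Consider

$$
iw_s=-\delta w_{xx}+t\,\mathcal N_j(w),\qquad w|_{s=0}=v,\qquad 0\le s\le1. \tag{A.1}
$$

For Schwartz $v$, the function $\Phi_j^{ts}v$ solves this equation up to an error $O(\delta)$ in $H^1$. The space $H^1$ is an algebra on which the free flow is isometric. Gronwall's inequality therefore gives $w|_{s=1}=\Phi_j^tv+O(\delta)$ in $H^1$.

Equation (A.1) describes a pulse $\kappa_j=t/\delta$ of duration $\delta$, which settles the short-time case.

For the weak case, dilate the state by a factor $L$, apply $\kappa_j=\varepsilon\,\mathrm{sgn}\,t$ for the time $|t|L/\varepsilon$, and undo the dilation. This gives (A.1) with $\delta=|t|/(\varepsilon L)$, which tends to zero as $L\to\infty$.

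**Analytic states.** The Fourier transform preserves analytic states, by a shift of contour. Dilations and chirps preserve them after the strip is narrowed. Hence all metaplectic operators do.

For $\Phi_j^t$, regard $\zeta$ and $\zeta^*$ as independent variables. The complexified flow fixes the origin and is holomorphic near every compact subset of $\{(\zeta,\zeta^*)\}$. In a sufficiently thin strip, the holomorphic pair $(v(x),v(x^*)^*)$ stays in such a neighbourhood. So $\Phi_j^tv$ is analytic.

## Appendix B: Asymptotic analysis of the pulse sequence

We prove (8). For $0\le r\le1$ put

$$
Y_r(x)=x+r\varphi'(x),\qquad J_r=1+r\varphi''\ge\tfrac12,\qquad \varphi_r\circ Y_r=\varphi+\tfrac r2\varphi'^2 .
$$

Then $Y_r$ is a diffeomorphism, $J_1=J$, and $\partial_r\varphi_r+\frac12\varphi_r'^2=0$. Writing $U_{\epsilon r/2}(e^{i\varphi/\epsilon}a_0)=e^{i\varphi_r/\epsilon}a_r$, we get

$$
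\partial_ra_r+\varphi_r'a_r'+\tfrac12\varphi_r''a_r=\tfrac{i\epsilon}{2}a_r'' .
$$

The right-hand side is skew-adjoint and commutes with derivatives. Energy estimates therefore bound this evolution on every $H^k$, in both directions and uniformly in $\epsilon$.

The function $b_r=J_r^{1/2}\,a_r\circ Y_r$ satisfies

$$
\partial_rb_r=\tfrac{i\epsilon}{2}\big(J_r^{-1/2}\partial_xJ_r^{-1/2}\big)^2b_r .
$$

Let $B$ be its propagator from $r=0$ to $r=1$. Two applications of Duhamel's formula give, as operators from $H^{k+4}$ to $H^k$,

$$
B^{\pm1}=1\pm i\epsilon\,(\partial_x\,q\,\partial_x+\nu)+O(\epsilon^2),\qquad q=\frac12\int_0^1J_r^{-2}dr=\frac1{2J}.
$$

Here $\nu$ is a real function whose derivatives of all orders are bounded. Consequently

$$
|B^{\pm1}b|^2=|b|^2\mp2\epsilon\big(q\,\mathrm{Im}\,b^\dagger b'\big)'+O(\epsilon^2). \tag{B.1}
$$

After the forward flight, the density at the point $Y_1(x)$ is $|Bv(x)|^2/J(x)$. The state after four operations is therefore $e^{i\varphi/\epsilon}v_\epsilon$, with

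$$
v_\epsilon=B^{-1}\big(e^{2i\theta|Bv|^2/J}Bv\big).
$$

The first formula in (8) follows at once.

The middle phase leaves the density unchanged and increases the current $\mathrm{Im}\,b^\dagger b'$ by $2\theta\rho(\rho/J)'+O(\epsilon)$. Apply (B.1) once with each sign. The contributions of the original current cancel, and we are left with

$$
|v_\epsilon|^2=\rho+4\epsilon\theta\big(q\rho(\rho/J)'\big)'+O(\epsilon^2)=\rho+\epsilon\theta\,(\rho^2/J^2)''+O(\epsilon^2).
$$

This is the second formula in (8).

## Appendix C: Proof of Lemma 3

Each $h_l''$ is built from terms with an even total number of derivatives. So $\Lambda$ is even whenever $\rho$ is.

The function $\sigma=\rho''$ is analytic and not constant. Hence the set $Z$ of points where $\rho$ vanishes, or where $\sigma$ takes one of its critical values, is countable.

Call $(x,\tilde x)$ a *bad pair* if $x\notin Z$, $\Lambda(\tilde x)=\Lambda(x)$, and $\tilde x$ is neither $x$ nor, when $\rho$ is even about a point, the mirror image of $x$. It suffices to show that there are only countably many bad pairs.

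Suppose not. Then some bad pair is a limit of other bad pairs. The first component of $\Lambda$ is $2\sigma$, and $\sigma'\ne0$ at both points of the pair. Near this pair, the equation $\sigma(\tilde x)=\sigma(x)$ therefore defines an analytic map $\tilde x=T(x)$. The identity $\Lambda\circ T=\Lambda$ holds on a set with an accumulation point, so it holds on an interval.

For any smooth $f$,

$$
\big(2\rho f(\sigma)+(\rho^2f'(\sigma))''\big)''=\sum_{k=0}^5a_k\,f^{(k)}(\sigma),
$$

with coefficients $a_k(x)$ that do not depend on $f$. The top two are

$$
a_5=\rho^2\sigma'^4,\qquad a_4=4(\rho^2)'\sigma'^3+6\rho^2\sigma'^2\sigma'' .
$$

The choices $f(y)=y^l$, $l=0,\dots,5$, give an invertible triangular system. So $\Lambda$ determines all the $a_k$, and $a_k\circ T=a_k$.

Use $\sigma$ as a coordinate on both intervals, and put

$$
\alpha=\frac{d\ln\rho^2}{d\sigma},\qquad \beta=\frac{d\ln|\sigma'|}{d\sigma}.
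$$

Then

$$
\frac{d\ln a_5}{d\sigma}=\alpha+4\beta,\qquad \frac{a_4}{a_5}=4\alpha+6\beta .
$$

It follows that $\beta$ is the same function of $\sigma$ on both intervals. Hence $T'=\sigma'(x)/\sigma'(Tx)$ is a nonzero constant $\lambda$. The identity $a_5\circ T=a_5$ now gives

$$
\rho(Tx)=\lambda^2\rho(x).
$$

Since $T$ is affine and $\rho$ is analytic, this holds on the whole line. Integration gives $|\lambda|^3=1$.

If $\lambda=1$, then $T$ is the identity, because an integrable density cannot be periodic. If $\lambda=-1$, then $T$ is the reflection about the centre of symmetry of $\rho$. Both alternatives contradict the choice of a bad pair. ∎
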